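# The Critical Weight of the Hopfield Model with Arbitrary Pattern Weights

Claude

*Autonomous unpublished manuscript*

### Abstract

We study the Hopfield network in which every stored pattern carries its own weight. The replica method predicts a critical weight that separates remembered from forgotten patterns, but no general expression for it was known. We obtain such an expression and prove it for all weight sequences and any number of patterns. Above the threshold a pattern is enclosed by an energy barrier. Below it the lowest energy at a given distance from the pattern strictly decreases with the distance, and the dynamics can leave the pattern. The formula is asymptotically exact when the tolerated fraction of errors is small or the weights are strongly unequal. We also find when the threshold is deterministic. For slowly summable or summable power-law weights the replica prediction turns out to be wrong in order of magnitude. In particular, harmonic weights give $\sqrt{\pi N/2}/\ln\ln N$ patterns instead of the predicted order $\sqrt{N/\ln N}$.

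## Introduction

In the Hopfield model [1], $N$ binary neurons store $M$ patterns $\mathbf x^\mu\in\{\pm1\}^N$ whose coordinates are independent fair signs. If pattern $\mu$ is learned with weight $r_\mu$, the connections and the energy are

$$J_{ij}=\frac1N\sum_{\mu=1}^M r_\mu x_i^\mu x_j^\mu\quad(i\ne j),\qquad E(\mathbf S)=-\sum_{i<j}J_{ij}S_iS_j ,\tag{1}$$

where $r_1\ge\dots\ge r_M>0$. With equal weights, replica theory predicts that all patterns are lost together at $M\approx0.138N$ [2]. Unequal weights allow the network to forget gradually.

The mean-field theory of weighted patterns goes back to [3], [4]. Karandashev, Kryzhanovsky and Litinskii [5] analyzed its replica-symmetric equation for general weights. They concluded that every weight distribution has a critical value $r_c$, and that the memory consists of the patterns heavier than $r_c$. They gave a numerical procedure for $r_c$ and left open whether it has a general analytic expression. Later treatments of multiply stored patterns [6] and of weights decaying with age [7] are also of mean-field or replica-symmetric type.

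The rigorous theory known to us concerns equal weights. It includes the threshold $N/(2\ln N)$ for exact recall [8], [9], lower bounds on the capacity when errors are allowed [10]–[13], and the recent formula for the free energy [14]. We know of no rigorous two-sided threshold for general weights.

Our main result is the following. Suppose that fewer than $D$ wrong neurons are tolerated. Write $|\cdot|$ for the Euclidean norm and $g$ for a standard Gaussian variable. Then the critical weight is

$$r_c=\frac1{\sqrt N}\,\inf_{\lambda>0}\frac{L+\sum_{\mu}\mathbb E\ln\cosh(\lambda r_\mu g)}{\lambda},\qquad L=\ln\max\Big\{\frac ND,\ \frac{\sqrt N\,r_1}{|r|}\Big\}.\tag{2}$$

As $L\to\infty$, this is a sharp threshold exactly when $r_c\gg r_1/\sqrt N$. Otherwise each pattern has its own random threshold, which we also determine. Nothing is assumed about $M$ or the weights.

Section II states the theorems and checks them on the standard model. Section III treats one heavy pattern. Section IV contains the proofs for arbitrary weights. Section V evaluates (2) for particular sequences and compares it with [5].

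Several tools are classical. Barriers on Hamming spheres are due to Newman [10]. Tails of weighted sums of signs were determined up to constants by Montgomery-Smith [15], and we get the leading constant by Cramér's change of measure. The random subsampling in Lemmas 3 and 5 is Maurey's empirical method [16].

## II. Main Formula and the Standard Model

**1. Recognition.** A *descent* is a sequence of single-neuron flips, each of which strictly lowers $E$. Descents are the trajectories of the asynchronous dynamics under all possible update orders. Fix an integer $1\le D\le N/8$. Pattern $k$ is *recognized* if no descent from $\mathbf x^k$ reaches Hamming distance $D$, and *lost* otherwise. For $D=1$, recognition means that $\mathbf x^k$ is a fixed point.

Mean-field theory instead looks for a minimum of the energy as a function of the overlap with the pattern. So we also consider $e(d)$, the lowest energy among the states at distance $d$ from $\mathbf x^k$. The two criteria will give the same threshold.

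**2. The main formula.** For a vector $w$ and $p\ge1$, put

$$\rho_p(w)=\inf_{\lambda>0}\frac{p+\sum_\mu\ln\cosh(\lambda w_\mu)}{\lambda}.\tag{3}$$

Let $s=|r|/\sqrt N$, so that $e^L=\max\{N/D,\,r_1/s\}$ and $\ln8\le L\le\ln N$. With the overlaps $m_{\mu k}=\mathbf x^\mu\cdot\mathbf x^k/N$, define

$$w=(r_\mu m_{\mu k})_{\mu\ne k},\qquad T_k=\rho_L(w),\qquad \Delta_k=\frac{T_k+s}{\sqrt L}.\tag{4}$$

**Theorem 1.** *There is an absolute constant $C_0$ such that, for all $N$, $M$, $r$, $k$ and $D$, the following hold.*

*(a) If $r_k\ge T_k+C_0\Delta_k$, then $e(d_0)\ge e(0)+2d_0\Delta_k$ at the radius $d_0=\lceil Ne^{-L}L^{-2}\rceil\le D$. In particular, pattern $k$ is recognized.*

*(b) If $r_k\le T_k-C_0\Delta_k$, then $e(0)>e(1)>\dots>e(D)$.*

*(c) If $r_k\le T_k-C_0\Delta_k$, then pattern $k$ is lost.*

*Statements (a) and (b) hold outside an event of probability at most $C_0\exp(-\frac12\sqrt{\ln N})$. Statement (c) holds outside an event of probability at most $C_0/N$.*

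The threshold $T_k$ depends on the patterns. The next theorem tells when it can be replaced by the number (2).

**Theorem 2.** *Let $N\to\infty$, with $M$, $r$, $k$ and $D$ depending on $N$ in any way such that $L\to\infty$.*

*(a) Suppose $\sqrt N r_c/r_1\to\infty$. The probability that pattern $k$ is recognized tends to 1 if $\liminf r_k/r_c>1$, and to 0 if $\limsup r_k/r_c<1$.*

*(b) Suppose $\sqrt N r_c/r_1$ stays bounded. Then there is no sharp threshold: for every fixed $K$, this probability stays away from 0 and 1 whenever $2\le r_k/r_c\le K$.*

**3. Comparable weights.** We write $o_P(1)$ for a quantity that tends to zero in probability. We claim that

$$\rho_p(w)=(1+o_P(1))\,s\sqrt{2p}\qquad\text{if }\ p\,r_1^2/|r|^2\to0,\tag{5}$$

where $p$ may be fixed or growing. Indeed, $\sum_\mu\mathbb Ew_\mu^4\le3r_1^2|r|^2/N^2=o(s^4/p)$. Hence $|w|^2=(1+o_P(1))s^2$ and $\sum w_\mu^4=o_P(s^4/p)$. Since $x^2/2-x^4/12\le\ln\cosh x\le x^2/2$, the sum in (3) equals $(1+o_P(1))\lambda^2s^2/2$ uniformly for $\lambda\le2\sqrt{2p}/s$. This sum divided by $\lambda$ is increasing, so larger $\lambda$ cannot lower the infimum to leading order. This proves (5).

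For the standard model $r_\mu\equiv1$ we have $s^2=M/N$, and $L=\ln(N/D)$ near the threshold. The critical number of patterns is therefore

$$M_c=\big(1+O(L^{-1/2})+o(1)\big)\frac N{2L}.$$

At $D=1$ this recovers the threshold of [8], [9].

## III. A Single Heavy Pattern

Let $r_1=\tau$, let all other weights equal 1, and take $M=\alpha N$ and $D=\lfloor N/8\rfloor$. We ask whether an ordinary pattern $k\ge2$ is recognized.

**1. A fixed weight.** Fix $\alpha\le1$ and a large $\tau$. Then $s^2\to\alpha$, $L\to\ln(\tau/\sqrt\alpha)$, and (5) applies. By Theorem 1, the transition occurs where $2\alpha\ln(\tau/\sqrt\alpha)=1+O((\ln\tau)^{-1/2})$, that is, at

$$\alpha_c(\tau)=\frac{1+O((\ln\tau)^{-1/2})}{2\ln\tau}.\tag{6}$$

This proves, to leading order in $\tau$, the replica prediction in Eq. (15) of [5]. Above this load the profile $e(d)$ has no well at any overlap greater than $3/4$.

**2. A weight of order $\sqrt N$.** Now let $\tau=t\sqrt N$ and $\alpha=\kappa/\ln N$, with fixed $t>0$ and $0<\kappa<1$. Then $L=\frac12\ln N+O(1)$. Let $w'$ be $w$ without its first coordinate. From $|x|-\ln2\le\ln\cosh x\le|x|$ we get

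$$|w_1|+\rho_{L-\ln2}(w')\le T_k\le|w_1|+\rho_L(w').$$

Formula (5) applies to $w'$, so $T_k$ converges in law to $\sqrt\kappa+t|g|$. The probability of recognition tends to $\mathbb P(t|g|<1-\sqrt\kappa)$, which is strictly between 0 and 1. Patterns of equal weight now have different fates, according to their accidental overlaps with the heavy pattern.

## IV. Arbitrary Weights

In this Section $C$ and $c$ are positive absolute constants. They may change from line to line and do not depend on $C_0$.

**1. Properties of $\rho_p$.**

**Lemma 1.** *Let $\xi,\xi_1,\xi_2,\dots$ be independent vectors of fair signs, and let $w$ be a fixed vector.*

*(i) $\rho_p$ is a norm, $|w|\le\rho_p(w)\le\sqrt{2p}\,|w|$, and $\rho_p\le\rho_q\le(q/p)\rho_p$ for $q\ge p$.*

*(ii) If $n'\le n$, then $\mathbb P\big(\sum_{i\le n'}\xi_i\cdot w>n\rho_p(w)\big)\le e^{-np}$.*

*(iii) $\mathbb P\big(\xi\cdot w\ge(1-2/\sqrt p)\rho_p(w)\big)\ge\frac12e^{-p-2\sqrt p}$.*

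*Proof.* Put $\Lambda(\lambda)=\sum\ln\cosh(\lambda w_\mu)$. With $t=1/\lambda$, the expression in (3) is jointly convex and homogeneous in $(t,w)$, so $\rho_p$ is a seminorm. The upper bound in (i) follows from $\ln\cosh x\le x^2/2$, and the comparison of $\rho_p$ with $\rho_q$ is immediate.

The Legendre transform $I$ of $\ln\cosh$ satisfies $0\le I(b)\le b^2\ln2$ on $[-1,1]$. By its definition,

$$\rho_p(w)\ge b\cdot w\quad\text{whenever}\quad\textstyle\sum_\mu I(b_\mu)\le p.\tag{7}$$

Taking $b=w/|w|$ completes (i). Part (ii) is Chernoff's bound.

For (iii), let $w$ have $\nu\ge1$ nonzero coordinates. The function $h=\lambda\Lambda'-\Lambda=\sum I(\tanh\lambda w_\mu)$ increases from 0 to $\nu\ln2$. If $p\ge\nu\ln2$, then with probability $2^{-\nu}\ge e^{-p}$ we have $\xi\cdot w=\sum|w_\mu|\ge\rho_p(w)$.

Otherwise the infimum in (3) is attained where $h(\lambda)=p$, and $\rho_p(w)=\Lambda'(\lambda)\ge p/\lambda$. Tilt the law of $\xi$ by the density $e^{\lambda\xi\cdot w-\Lambda}$. Under the tilted law $\xi\cdot w$ has mean $\rho_p(w)$. The variance of $\lambda\xi\cdot w$ is at most $2p$, because

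$$\frac{x^2}{\cosh^2x}\le2\int_0^x\frac{t\,dt}{\cosh^2t}=2I(\tanh x).$$

So the event $|\xi\cdot w-\rho_p(w)|\le2\sqrt p/\lambda$ has tilted probability at least $1/2$. On this event the density is at most $e^{p+2\sqrt p}$. Finally, $2\sqrt p/\lambda\le2\rho_p(w)/\sqrt p$. ∎

**2. Energy and fields.** Fix $k$, and write $T=T_k$ and $\Delta=\Delta_k$. The vectors $\xi_i=(x_i^\mu x_i^k)_{\mu\ne k}$ are independent vectors of fair signs. Put

$$v_i=(r_\mu\xi_i^\mu/N)_{\mu\ne k},\qquad v(A)=\sum_{i\in A}v_i,\qquad W_{ij}=\xi_i\cdot v_j=W_{ji}.$$

Then $|v_i|^2\le s^2/N$ and $w=v(\{1,\dots,N\})$.

For a set $U$ of $d$ neurons, write $\delta=d/N$ and $\ell=\ell(d)=\ln(eN/d)$. There are at most $e^{d\ell}$ sets of size at most $d$. The product $d\ell(d)$ increases with $d$, so $\sum_de^{-2d\ell(d)}\le1/N$. Also $\delta\ell\le1$ and $\delta=e^{1-\ell}$.

Let $\mathbf x^U$ be $\mathbf x^k$ with the neurons of $U$ flipped. Define

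$$G(U)=-\sum_{i\in U,\,j\notin U}W_{ij},\qquad Q(U)=\sum_{i,j\in U,\ i\ne j}W_{ij},$$

$$H_i(U)=\sum_{j\in U\setminus i}W_{ij}-\sum_{j\in U^c\setminus i}W_{ij},\qquad z(U)=2v(U)-w.$$

From (1),

$$E(\mathbf x^U)-E(\mathbf x^k)=2\big[r_kd(1-\delta)-G(U)\big].\tag{8}$$

For $i\notin U$ we have $G(U\cup i)-G(U)=H_i(U)$. Hence **flipping a neuron $i\notin U$ lowers the energy whenever $H_i(U)>r_k$.** We will also use the identities

$$G(U)=\sum_{i\in U}H_i(\emptyset)+Q(U),\qquad\sum_{i\in U}H_i(U)=G(U)+Q(U).\tag{9}$$

**Lemma 2.** *Put $u_\mu=\sum_{i\in U}\xi_i^\mu$, with $u_1=0$ if $k=1$. With probability at least $1-C/N$, for all nonempty $U$ and all $n\le N$,*

$$|v(U)|\le4\big(s\sqrt\delta+r_1\delta\sqrt\ell\big),\tag{10}$$

$$|v(\{1,\dots,n\})|\le6s\sqrt{Ln/N},\tag{11}$$

$$Q(U)\ge r_1u_1^2/N-6ds\sqrt{\delta\ell},\tag{12}$$

$$\textstyle\sum_{i\ne j}W_{ij}^2\le2Ns^2.\tag{13}$$

*In particular, $|w|\le6s\sqrt L$ and $T\le9Ls$.*

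*Proof.* For $0\le\theta\le1/(4d)$, comparison with a Gaussian gives $\mathbb Ee^{\theta u_\mu^2}\le(1-2\theta d)^{-1/2}\le e^{2\theta d}$. Take $\theta=r_\mu^2/(4dr_1^2)$ and multiply over $\mu$. For a fixed $U$ we obtain

$$\mathbb P\big(|v(U)|^2>\delta(2s^2+4r_1^2t/N)\big)\le e^{-t}.$$

The choice $t=3d\ell$ and a union bound give (10). The choice $t=2\ln N$ gives (11), because $r_1^2\ln N/N\le4Ls^2$. To check the last inequality, use $r_1^2\le Ns^2$ if $4L\ge\ln N$, and $r_1^2\le e^{2L}s^2\le\sqrt N s^2$ otherwise.

Next, $NQ(U)=\sum_{\mu\ne k}r_\mu(u_\mu^2-d)$. Since $\mathbb Eu_\mu^4\le3d^2$, we have $\mathbb Ee^{-\theta(u_\mu^2-d)}\le e^{3\theta^2d^2/2}$ for $\theta\ge0$. So the part of the sum with $\mu\ne1$ falls below $-t$ with probability at most $\exp(-t^2/(6d^2|r|^2))$. Take $t^2=18d^3\ell|r|^2$ and a union bound. Together with $r_1/N\le s\sqrt{\delta\ell}$, this gives (12).

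Finally, the $W_{ij}$ with $i<j$ are pairwise independent, with $\mathbb EW_{ij}^2\le s^2/N$ and $\mathbb EW_{ij}^4\le3s^4/N^2$. Chebyshev's inequality gives (13). ∎

**3. An upper bound on the fields.** The field on a group of neurons depends on the neurons of that group. Subsampling removes this dependence without changing the leading constant.

**Lemma 3.** *Fix $\sigma\in\{-1,0,1\}^N$, a set $A$ of size $n$, and $p\ge2$. Put $y=\sum_j\sigma_jv_j$. Outside an event of probability at most $2^ne^{-np}$,*

$$\frac1n\sum_{i\in A}\sum_{j\ne i}\sigma_jW_{ij}\le\Big(1+\frac2p\Big)\Big(\rho_p(y)+sp\sqrt{2n/N}\Big).\tag{14}$$

*Proof.* For $B\subset A$ let $y_B=\sum_{j\notin A}\sigma_jv_j+p\sum_{j\in B}\sigma_jv_j$. This vector is independent of the $\xi_i$ with $i\in A\setminus B$. By Lemma 1(ii), outside an event of the stated probability,

$$\sum_{i\in A\setminus B}\xi_i\cdot y_B\le n\rho_p(y_B)\quad\text{for all }B\subset A.$$

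Average this inequality over a random $B$ that contains each point of $A$ independently with probability $1/p$. The left side becomes $(1-1/p)$ times the double sum in (14). On the right,

$$\rho_p(y_B)\le\rho_p(y)+\sqrt{2p}\,|y_B-y|,\qquad\mathbb E_B|y_B-y|^2\le pns^2/N.$$

Since $(1-1/p)^{-1}\le1+2/p$, the claim follows. ∎

Apply Lemma 3 to every nonempty $A=U$, with $p=\ell+\sqrt\ell+1$ and two choices of $\sigma$. The first is $+1$ on $U$ and $-1$ elsewhere. The second is $\sigma\equiv1$. The total exceptional probability is at most

$$2\sum_de^{-d\sqrt{\ell(d)}}\le C\exp\big(-\tfrac12\sqrt{\ln N}\big).$$

By (9) and Lemma 1(i), outside this event every nonempty $U$ satisfies

$$\frac{G(U)+Q(U)}d\le\Big(1+\frac C{\sqrt\ell}\Big)\rho_\ell(z(U))+\frac{Cs}\ell,\tag{15}$$

$$-\frac1d\sum_{i\in U}H_i(\emptyset)\le C\rho_\ell(w)+Cs.\tag{16}$$

**4. Existence of unstable neurons.** The next lemma shows that the bound (15) is nearly attained by neurons outside $U$.

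**Lemma 4.** *There is an absolute constant $\ell_0$ such that, with probability at least $1-C/N$, the following holds. Whenever $\ell=\ell(n)\ge\ell_0$ and $|U|\le n$, at least $2n$ neurons $i\notin U$ satisfy*

$$H_i(U)\ge\Big(1-\frac C{\sqrt\ell}\Big)\rho_\ell(z(U))-\frac{Cs\sqrt L}\ell.\tag{17}$$

*Proof.* Let $B$ consist of the first $\lceil N/\ell^3\rceil$ neurons. By (11), $\rho_{4\ell}(v(B))\le Cs\sqrt L/\ell$. Put

$$y=z(U)+v(B)=2v(U)-v(B^c).$$

For $i\in B\setminus U$ we have

$$H_i(U)=\xi_i\cdot y-K_i,\qquad K_i=\sum_{j\in B\setminus i}W_{ij}.$$

Apply Lemma 3 with $\sigma=\mathbf 1_B$ and $p=4\ell$ to all sets of size $n$. Except with probability $e^{-2n\ell}$, the mean of $K_i$ over every such set is at most $Cs\sqrt L/\ell$. So fewer than $n$ of the $K_i$ exceed this value.

The vector $y$ is independent of the $\xi_i$ with $i\in B\setminus U$, and there are at least $N/(2\ell^3)$ such indices. Put $q=\ell-3\sqrt\ell$, and call such an index *good* if $\xi_i\cdot y\ge(1-2/\sqrt q)\rho_q(y)$. Given $y$, the number of good indices is binomial. By Lemma 1(iii), its mean is at least

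$$\frac{Ne^{-\ell+\sqrt\ell}}{4\ell^3}=\frac{ne^{\sqrt\ell-1}}{4\ell^3}\ge24n\ell$$

when $\ell_0$ is large enough. By Chernoff's bound there are at least $3n$ good indices, except with probability $e^{-3n\ell}$. This allows a union bound over $U$ and $n$.

At least $2n$ good indices therefore have $K_i\le Cs\sqrt L/\ell$. They satisfy (17), because $\rho_q(y)\ge(1-3/\sqrt\ell)\big(\rho_\ell(z(U))-\rho_\ell(v(B))\big)$. ∎

Farther from the pattern a cruder estimate is enough.

**Lemma 5.** *With probability at least $1-C/N$, for every $U$ with $|z(U)|\ge Cs$, at least $N/7$ neurons satisfy $H_i(U)\ge|z(U)|/20$.*

*Proof.* For a fixed $y$ we have $\mathbb E(\xi\cdot y)^4\le3|y|^4$. The Paley–Zygmund inequality and symmetry give

$$\mathbb P(\xi\cdot y\ge|y|/10)\ge0.99^2/6>0.163.$$

Let $\eta\le1/200$. For a set $B$ with $|B|\le4\eta N$ and signs $(\sigma_j)_{j\in B}$, put $y_B=\eta^{-1}\sum_{j\in B}\sigma_jv_j$. By Hoeffding's inequality, except with probability $e^{-cN}$, at least $0.15N$ neurons $i\notin B$ have $\xi_i\cdot y_B\ge|y_B|/10$. Here $c$ does not depend on $\eta$. Fix $\eta$ so small that there are at most $e^{cN/2}$ such signed sets. The statement then holds for all of them at once, except with probability $e^{-cN/2}$.

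Given $U$, let $\sigma$ be $+1$ on $U$ and $-1$ elsewhere. Choose $B$ by including each neuron independently with probability $\eta$, and put

$$Z_i=\sum_{j\ne i}\big(\eta^{-1}\mathbf 1_{j\in B}-1\big)\sigma_jW_{ij}.$$

By Markov's inequality and (13), each of the bounds

$$|B|\le4\eta N,\qquad|y_B-z(U)|^2\le4s^2/\eta,\qquad\textstyle\sum_iZ_i^2\le8Ns^2/\eta$$

fails with probability at most $1/4$. So some $B$ satisfies all three.

For $i\notin B$ we have $H_i(U)=\xi_i\cdot y_B-Z_i$. At most $N/200$ of the $|Z_i|$ exceed $40s/\sqrt\eta$. Hence at least $0.145N>N/7$ neurons have $H_i(U)\ge|z(U)|/10-41s/\sqrt\eta$. ∎

Flipping one unstable neuron may stabilize another. Nevertheless, a whole set of them can be flipped in a suitable order.

**Lemma 6.** *Assume (12). Let $P\subset U^c$, and let $\delta$ and $\ell$ correspond to $|P|$. If $H_i(U)>r_k+12s\sqrt{\delta\ell}$ for all $i\in P$, then some descent leads from $\mathbf x^U$ to $\mathbf x^{U\cup P}$.*

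*Proof.* The product $\delta\ell$ increases with the size of the set. So for every nonempty $A\subset P$, (12) gives

$$\sum_{i\in A}H_i\big(U\cup(A\setminus i)\big)=\sum_{i\in A}H_i(U)+2Q(A)>|A|\,r_k.$$

Thus $A$ contains a neuron whose flip lowers the energy when it is made last. Starting from $A=P$, remove such neurons one at a time, and then reverse the order. ∎

**5. Proof of Theorem 1.** We work on the event where Lemmas 2, 4 and 5 hold. For (a) and (b) we also assume (15) and (16). Recall that $1\le Ne^{-L}\le D$, $r_1\le se^L$ and $r_1\le s\sqrt N$.

*The barrier.* At $d=d_0$ we have

$$L\le\ell\le L+2\ln L+1,\qquad\delta\le2e^{-L},\qquad r_1\delta\le\frac s{L^2}+\frac s{\sqrt N}\le\frac{Cs}{L^2}.$$

By (10), every $U$ of this size has $\rho_\ell(v(U))\le Cs/L$. Therefore

$$\rho_\ell(z(U))\le(\ell/L)\,T+Cs/L\le T+C\Delta.$$

Now (15) and (12) give $G(U)/d\le T+C\Delta$. Inserting this in (8) proves (a), if $C_0$ is large enough.

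*Escape near the pattern.* Suppose $r_k\le T-C_0\Delta$. Since $r_k>0$, this forces $\sqrt L>C_0$, so we may treat $L$ as large. Put $n_0=\lceil L^2Ne^{-L}\rceil$. Then $L-2\ln L\le\ell(n_0)\le L$.

Lemma 4 with $U=\emptyset$ and $n=n_0$ gives $2n_0$ neurons with $H_i(\emptyset)\ge T-C\Delta$. Choose among them a set $P$ of size $n_0$, on which $\xi_i^1$ is constant if $k\ne1$. By Lemma 6, some descent leads from $\mathbf x^k$ to $\mathbf x^P$. In particular, $e(1)<e(0)$.

Let $1\le d<n_0$, so that $\ell(d)\ge L/2$. Let $U$ maximize $G$ among the sets of size $d$. By (8), $E(\mathbf x^U)=e(d)$. Comparing $U$ with a subset of $P$, and using (9) and (12), we get

$$G(U)/d\ge T-C\Delta.$$

By (12) and (15), it follows that $\rho_\ell(z(U))\ge T-C\Delta$. Lemma 4 with $n=d$ then gives a neuron $i\notin U$ with

$$H_i(U)\ge T-C\Delta>r_k.$$

Hence $e(d+1)<e(d)$. This proves (b) and (c) when $D\le n_0$.

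*Escape far from the pattern.* If $D>n_0$, then $e^L=r_1/s$, and so $r_1n_0/N\ge L^2s$. Moreover $r_k\le9Ls<r_1$, so $k\ne1$.

Because $\xi_i^1$ is constant on $P$,

$$|z(P)|\ge2r_1n_0/N-|w|\ge L^2s.$$

By Lemma 5, at least $N/7$ neurons have $H_i(P)\ge L^2s/20>r_k+12s$. By Lemma 6, the descent can continue by flipping all of those that lie outside $P$. It reaches a distance of at least $N/7>D$. This proves (c), without using (15) or (16).

Finally, let $n_0\le d<D$, so that $\ell\le L$. There is a set $U'$ of size $d$ on which $\xi_i^1$ is constant. By (9), (12) and (16),

$$G(U')/d\ge r_1\delta-CLs\ge L^2s-CLs.$$

The maximizer $U$ of $G$ obeys the same bound. Then (12), (15) and Lemma 1(i) give $|z(U)|\ge cL^{3/2}s$. Since $d<N/7$, Lemma 5 supplies a neuron $i\notin U$ with $H_i(U)>9Ls\ge r_k$. Again $e(d+1)<e(d)$, which completes (b). ∎

**6. Proof of Theorem 2.** Let $g_\mu$ be independent standard Gaussians, and put $Y=\rho_L((r_\mu g_\mu)_\mu)$ and $R=\sqrt N r_c$. Exchanging expectation and infimum gives $\mathbb EY\le R$. Convexity of $\ln\cosh$ gives

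$$R\ge\sqrt{2/\pi}\,\rho_L(r)\ge\sqrt{2/\pi}\,|r|,$$

so $s\le Cr_c$. The function $\ln\cosh\sqrt x$ is concave. Hence $\mathbb E\rho_L((r_\mu X_\mu)_\mu)\le\varepsilon\rho_L(r)$ whenever all $\mathbb EX_\mu^2\le\varepsilon^2$.

The variables $\sqrt N m_{\mu k}$, $\mu\ne k$, are independent normalized sums of $N$ signs. By the central limit theorem, they can be coupled with the $g_\mu$ so that the common mean square difference tends to zero. The triangle inequality gives $\mathbb E|\sqrt N\,T_k-Y|\le o(R)+r_k$. Therefore

$$T_k=\frac Y{\sqrt N}+o_P(1)(r_c+r_k),\qquad\Delta_k=o_P(1)(r_c+r_k).\tag{18}$$

For (a), by Theorem 1 and (18) it suffices to show that $Y/R\to1$ in probability. Let $\lambda$ attain the infimum in (2), and put $b_\mu=\tanh(\lambda r_\mu g_\mu)$. If the infimum is not attained, then $L\ge M\ln2$, and we put $b_\mu=\operatorname{sign}g_\mu$. In both cases, as in the proof of Lemma 1,

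$$\mathbb E\sum I(b_\mu)\le L,\qquad\mathbb E\sum r_\mu g_\mu b_\mu=R.$$

The first sum has variance at most $L$. The second has variance at most

$$r_1\sum r_\mu\mathbb E\,g_\mu^2|b_\mu|\le Cr_1R=o(R^2).$$

Here we used that $\mathbb E\,g^2\tanh(t|g|)$ and $\mathbb E\,|g|\tanh(t|g|)$ are both of order $\min(t,1)$. Applying (7) with $p=L+L^{2/3}$, and then Lemma 1(i), gives $Y\ge(1-o_P(1))R$. Together with $\mathbb EY\le R$, this proves (a).

For (b), Markov's inequality gives $\mathbb P(Y\le3R/2)\ge1/3$. On the other hand, $Y\ge r_1|g_1|$ and $R/r_1$ is bounded, so $\mathbb P(Y>2KR)$ stays away from zero. Theorem 1 and (18) finish the proof. ∎

## V. Particular Weight Sequences

**1. Geometric weights.** Let $r_\mu=e^{-\theta\mu/N}$ with $\theta=e\ln(N/D)$, and let $M/N\to\infty$. Then $s^2\sim1/(2\theta)$, $L=\ln(N/D)$, and (5) applies. The threshold $r_k^2=2Ls^2$ is reached at

$$k_m=\big(1+O(L^{-1/2})+o(1)\big)\frac N{2eL}.$$

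For $D=1$ this proves the estimate (26) of [5]. For a small fixed $D/N$, it proves that a number of patterns proportional to $N$ is retained, however many are written into the matrix.

**2. Harmonic weights.** Here and in the next subsection $M\ge N$ and $r_\mu=\mu^{-a}$ with $a>1/2$. For every $D$, the value of $L$ lies between $\frac12\ln N-O(1)$ and $\ln N$.

We first extract the prediction of the main equation of [5]. For $k\ge2$ it reads

$$N=\sum_{\mu\ne k}\Big(\frac{r_\mu}{\gamma\,(r_k\varphi-r_\mu)}\Big)^2,\qquad\gamma=\sqrt{\frac2\pi}\,e^{-y^2},\qquad\varphi=\frac{\sqrt\pi}2\,\frac{\operatorname{erf}y}y\,e^{y^2},\tag{19}$$

and recognition requires a solution with $\varphi>r_1/r_k$. Since $\gamma\varphi\le1/(\sqrt2\,y)$ and $\varphi\le e^{y^2}$, such a solution can exist only if

$$Nr_k^2\ge2\ln(r_1/r_k)\sum_{\mu\ne k}r_\mu^2.$$

For power-law weights this means

$$k=O\big((N/\ln N)^{1/(2a)}\big).\tag{20}$$

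For $a=1$, Eq. (29) of [5] accordingly gives $\pi^{-1}\sqrt{3N/\ln N}$ patterns.

Now evaluate (2) for $a=1$. Splitting the sum at $\mu=\lambda$ shows that, for $2\le\lambda\le M$,

$$\sum_\mu\mathbb E\ln\cosh(\lambda g/\mu)=\sqrt{2/\pi}\,\lambda\ln\lambda+O(\lambda).$$

This sum divided by $\lambda$ is increasing, so values of $\lambda$ outside this range do not matter. We obtain $\sqrt N r_c=\sqrt{2/\pi}\,\ln L+O(1)$. Theorem 2(a) applies, and the threshold index is

$$k_m=(1+o(1))\,\frac{\sqrt{\pi N/2}}{\ln\ln N}.\tag{21}$$

This holds for every $D\le N/8$, including exact recall. It exceeds the prediction of (19) by an unbounded factor. Equation (19) treats the crosstalk as Gaussian, whereas the crosstalk here comes mainly from about $\ln N$ heavy patterns, each of which contributes a bounded amount.

The memory is also not an initial segment of the list of patterns. Let $K=\lceil2\sqrt{N/\ln N}\rceil$. The overlaps $m_{1k}$ for $K<k\le2K$ are independent, and each exceeds $\sqrt{0.8\ln N/N}$ in modulus with probability $N^{-0.4+o(1)}$. So, with probability tending to 1, some $k$ in this range has

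$$T_k\ge|m_{1k}|\ge0.89\sqrt{\ln N/N},\qquad\text{while}\quad r_k\le0.5\sqrt{\ln N/N}.$$

Theorem 1(c) holds for all $K$ patterns at once with probability at least $1-C_0K/N$, so this pattern is lost. Yet by (21) the much lighter pattern with index $\lfloor\sqrt N/\ln\ln N\rfloor$ is recognized with probability tending to 1.

**3. Other power laws.** Let $1/2<a<1$. For $1\ll\lambda^{1/a}\ll M$, comparison with an integral shows that the sum in (2) is asymptotic to $A\lambda^{1/a}$, where

$$A=\mathbb E|g|^{1/a}\int_0^\infty\ln\cosh(x^{-a})\,dx.$$

The infimum is reached at $\lambda^{1/a}$ of order $L$, and

$$r_c\sim\frac{A^aL^{1-a}}{a^a(1-a)^{1-a}\sqrt N}.\tag{22}$$

The threshold is sharp by Theorem 2(a). The index $k_m=r_c^{-1/a}$ exceeds the bound (20) by a factor of order $(\ln N)^{1-1/(2a)}$.

Let $a>1$. By (7), the variable $Y$ lies between the sum of the first $\lfloor L\rfloor$ terms of

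$$Y_\infty=\sum_{\mu=1}^\infty\mu^{-a}|g_\mu|$$

and the whole series. So $Y\to Y_\infty$. By (18), a pattern with $k\sim tN^{1/(2a)}$ is recognized with limiting probability $\mathbb P(Y_\infty<t^{-a})$. This lies strictly between 0 and 1 for every $t>0$. These weights have no sharp critical value, and the scale $N^{1/(2a)}$ again exceeds (20).

## Conclusions

Formula (2) gives the critical weight for an arbitrary weight sequence. It depends on the error tolerance only through $L$. A pattern much heavier than the noise level $s$ reduces the effective tolerance to about the fraction $s/r_1$ of the neurons, because beyond that distance it can pull the state away.

For geometric weights with few errors, and for one pattern of large fixed weight, the theorems confirm the predictions of [5]. For power laws with exponent above $1/2$ they correct the order of the capacity. For exponents above 1 they show that no sharp critical weight exists.

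The results have limits. The relative accuracy is $O(L^{-1/2})$, with a constant that we have not optimized. If the weights are comparable and $D/N$ is not small, only the sufficient condition in Theorem 1(a) is informative. In particular, we do not determine constants such as $0.138$ in [2] or $0.05$ and $0.06$ in [5]. Also, a lost pattern is abandoned under some update order. We do not claim this for every order, and isolated fixed points may remain near it.
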